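\documentclass[preprint]{elsarticle}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\RS}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
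\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{satz}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{A short proof of the $p$-adic de Rham comparison theorem for $1$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sefzig's theorem that Beilinson's $p$-adic period isomorphism extends to $1$-motives and commutes with rigid analytic morphisms. The key step is an estimate: modulo $F^2$ and up to a bounded error, the periods of a closed $1$-form on a smooth variety can be computed on affinoids. On a commutative group, dividing a path by $p^n$ removes the error and gives an explicit formula. The estimate uses an arbitrary proper model, so no integral model of the group law is needed.
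\end{abstract}
\end{frontmatter}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this article is to give a short proof of the following result of Sefzig \cite[Theorem 3.1]{Sef}.

\begin{satz}[Theorem \ref{thm_main}]
For every $1$-motive $M$ over a $p$-adic field $K$, Beilinson's period map induces a filtered $G_K$-equivariant isomorphism
\[
\rho_M\colon H_\dr(M)\otimes_K B_\dr\xrightarrow{\sim}H_\et(M)\otimes_{\Z_p}B_\dr .
\]
These isomorphisms commute with all morphisms $M^\rig\to N^\rig$ in $D^b_\fppf(\Spa(K,O_K),\Q)$.
\end{satz}

The difficulty lies in the second assertion. Beilinson's construction \cite{Bei} uses algebraic compactifications, and an analytic map such as the uniformization $\G_m^\rig\to E_q^\rig$ of a Tate curve does not extend to them. One therefore looks for a formula for the periods that makes sense analytically.

The model for such a formula is due to Fontaine \cite{Fon82}. He pairs a differential $\omega$ on an abelian variety with an element $(x_n)_n$ of its Tate module by forming the pullbacks $x_n^*\omega\in\Omega^1_{O_{\Kb}/O_K}$. Coleman \cite{Col84} used the universal vectorial extension to describe the other half of the Hodge--Tate decomposition. Following Fontaine and Messing, Colmez \cite{Col92} and Wintenberger \cite{Win} constructed pairings with values in $B_\dr^+$. The device of multiplying by $p^n$ an expression that is defined only up to a bounded error comes from these works. More recently, Iovita, Morrow and Zaharescu \cite{IMZ} extended Fontaine's integral to all $p$-division sequences, and Mohajer and Sebbar \cite{MS} constructed a pairing modulo $F^2$ for $1$-motives with good reduction. Rigid analytic $1$-motives and their Tate modules are studied in \cite{NSZ}.

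The only earlier proof of the theorem that we know is Sefzig's. It has two main steps.
\begin{enumerate}[(i)]
\item After reduction to the semistable case, the de Rham classes of $M$ are made integral on an open subgroup of the universal extension. This uses N\'eron models, the compactifications of Mumford and Faltings--Chai, and toroidal embeddings. A pairing is then defined by a formula of Fontaine's type, shown to be independent of the choices, and extended to all $1$-motives by isogenies and Galois descent.
\item This pairing is identified with Beilinson's by a computation in the derived de Rham complex, using the category of \'etale motives.
\end{enumerate}

We start instead from Beilinson's periods, written as integrals $\int_\gamma\omega$ along \'etale paths, and we only estimate them. An analytic $1$-form $\eta$ on an affinoid has a ``primitive'' $\Phi$, obtained by solving $d\Phi(w)=w^*\eta$ in $\Omega^1_{O_{\Kb}/O_K}$ at each point $w$. We show that, in $B_\dr^+/F^2$,
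\[
\int_\gamma\omega=\Phi(\text{endpoint of }\gamma)+\text{a bounded error},
\]
as long as the endpoint stays in a fixed affinoid (Proposition \ref{prop_estimate}). Since bounded errors are allowed, we may clear denominators on any proper model. On a group we apply the estimate to $\gamma/p^n$ and multiply by $p^n$. The error tends to zero, and we obtain a form of Sefzig's formula that is valid for every reduction type and visibly commutes with analytic homomorphisms (Theorem \ref{thm_formula}). This one estimate replaces both (i) and (ii).

Besides standard facts, we use two results that are also used in \cite{Sef}: Beilinson's theorem for algebraic varieties, and Raynaud's description of morphisms in the rigid derived category. The first does not concern analytic maps, and the second does not concern periods.

\subsection{Outline}
Section \ref{sect_bei} recalls Beilinson's construction modulo $F^2$ and defines integrals along paths. In Section \ref{sect_main} we prove the estimate, the formula and the main theorem. The Appendix collects the facts on $1$-motives that are needed to define the realizations of a rigid morphism.

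\subsection{Notation and conventions}
Throughout, $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field, and $G_K=\mathrm{Gal}(\Kb/K)$.
\begin{itemize}
\item We put $\Omega=\Omega^1_{O_{\Kb}/O_K}$ and $B_2=B_\dr^+/F^2$. We regard $\Kb$ as a subring of $B_\dr^+$ and of $B_2$.
\item For a rigid space $W$ over $K$, the set $W(\Kb)$ is the union of the $W(L)$ over the finite extensions $L\subset\Kb$ of $K$. Thus $X^\rig(\Kb)=X(\Kb)$ for a $K$-variety $X$.
\item $\Inv(H)$ is the space of invariant $1$-forms on a commutative algebraic group $H$. These forms are closed. They are also the invariant forms on $H^\rig$, since both spaces equal the cotangent space at $0$.
\end{itemize}

\section{Beilinson's comparison isomorphism modulo $F^2$}\label{sect_bei}
Modulo $F^2$, Beilinson's construction involves only functions and $1$-forms. We begin with the period ring.

\begin{theorem}[Fontaine {\cite[\S1.4]{Fon94}}, see also {\cite[\S\S1.3--1.6]{Bei}}]\label{thm_fon}
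The module $\Omega$ is $p$-power torsion and $d\colon O_{\Kb}\to\Omega$ is surjective. If $\Lambda$ denotes the $p$-adic completion of $\ker d$, then $B_2=\Lambda[1/p]$, and the resulting map $\Kb=(\ker d)[1/p]\to B_2$ is the usual embedding.
\end{theorem}

The subgroups $p^n\Lambda$ define a Hausdorff topology on $B_2$. A subset of $B_2$ is \emph{bounded} if it lies in some $p^{-r}\Lambda$. Note that $\ker d$ is bounded in $B_2$, whereas $O_{\Kb}$ is not.

An \emph{arithmetic pair} $(U,\overline U)$ is a dense open immersion of a $\Kb$-variety into a reduced proper flat $O_{\Kb}$-scheme. We give $\overline U$ the log structure of functions invertible on $U$, and put
\[
\cC(U,\overline U)=\RS\bigl(\overline U,\ \cO\xrightarrow{d}\Omega^1_{(U,\overline U)/O_K}\bigr).
\]
For $\pt=(\Spec\Kb,\Spec O_{\Kb})$ this is the complex $O_{\Kb}\to\Omega$. Let $\cA$ be the $h$-sheafification of $\cC$. It is the quotient by $F^2$ of Beilinson's sheaf $\cA_\dr^\natural$, because semistable pairs form a base of the $h$-topology and their logarithmic cotangent complex is concentrated in degree zero; see \cite[\S2 and \S\S3.1--3.3]{Bei}.

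\begin{theorem}[Beilinson {\cite[\S\S3.3--3.6]{Bei}}]\label{thm_bei}
For smooth $\Kb$-varieties $X$ there is a $\Kb$-linear map
\[
\rho\colon\RS_\dr(X)\to\RS_\et(X,\Z_p)\otimes_{\Z_p}B_\dr^+,
\]
natural in $X$ and compatible with conjugation by $G_K$, with the following properties.
\begin{enumerate}[(a)]
\item Its $B_\dr$-linear extension is a filtered quasi-isomorphism for Deligne's Hodge filtration. For a point, $\rho$ is the embedding $\Kb\subset B_\dr^+$.
\item Restriction to generic fibers and the $p$-adic Poincar\'e lemma give, respectively,
\[
\RS_h(X,\cA)[1/p]\simeq\RS_\dr(X)/F^2,\qquad
\RS_h(X,\cA)^\wedge\simeq\RS_\et(X,\Z_p)\otimes_{\Z_p}\Lambda,
\]
where $(-)^\wedge$ is derived $p$-completion. Modulo $F^2$, the map $\rho$ is the completion map with $p$ inverted.
\end{enumerate}
\end{theorem}

All these maps come from maps of complexes of sheaves, so the theorem also holds for relative cohomology. Precisely, let $S$ be a nonempty finite set with a map to $X(\Kb)$, not necessarily injective. In each theory we define $\RS(X,S)$ as the fiber of $\RS(X)\to\RS(S)$, and we write $\delta\colon H^0(S)\to H^1(X,S)$ for the connecting map. Put $H_1(X,S)=\Hom(H^1_\et(X,S;\Z_p),\Z_p)$, and define $H_1(X)$ likewise. We use (b) only through the following consequence.

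\begin{cor}\label{cor_integral}
Let $(X,P)$ be an arithmetic pair whose generic fiber is a smooth compactification of $X$ with normal crossing boundary. Suppose that $\alpha\in H^1_\dr(X,S)$ is, modulo $F^2$, the generic fiber of a class
\[
\xi\in H^1\bigl(\mathrm{fib}(\cC(X,P)\to\cC(\pt)^S)\bigr).
\]
Then the image of $\langle\rho(\alpha),\gamma\rangle$ in $B_2$ lies in $\Lambda$ for every $\gamma\in H_1(X,S)$.
\end{cor}

\begin{proof}
The points of $S$ extend to $P(O_{\Kb})$ by properness, so the fiber is defined. By (b), the reduction of $\rho(\alpha)$ comes from the image of $\xi$ in $H^1_\et(X,S;\Z_p)\otimes\Lambda$.
\end{proof}

\subsection{Integrals along paths}
Let $X$ be a smooth geometrically connected $K$-variety. Homology and relative cohomology will always refer to $X_{\Kb}$. There is an exact sequence
\[
0\to H_1(X)\to H_1(X,S)\xrightarrow{\partial}\Z_p[S]\to\Z_p\to0,
\]
where $\partial$ is the transpose of $\delta$.

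\begin{defn}
Let $s,s'\in S$ have images $x,y\in X(\Kb)$. A \emph{path} from $x$ to $y$ is an element $\gamma\in H_1(X,S)$ with $\partial\gamma=[s']-[s]$. A closed $1$-form $\omega$ on $X$ restricts to zero on $S$, so it has a class $[\omega]\in H^1_\dr(X,S)$. We set
\[
\int_\gamma\omega=\langle\rho[\omega],\gamma\rangle\in B_\dr^+ .
\]
\end{defn}

The paths from $x$ to $y$ form a torsor under $H_1(X)$. By naturality in $(X,S)$, neither this torsor nor the integral depends on $S$. For an algebraic morphism $f$, an element $\sigma\in G_K$ and a regular function $h$, Theorem \ref{thm_bei} gives
\begin{equation}\label{eq_rules}
\int_{f_*\gamma}\omega=\int_\gamma f^*\omega,\qquad
\int_{\sigma\gamma}\omega=\sigma\int_\gamma\omega,\qquad
\int_\gamma dh=h(y)-h(x).
\end{equation}
The last rule holds because $[dh]=\delta(h|_S)$ and $\rho$ commutes with $\delta$.

We will describe relative classes by torsors. A \emph{connection} on an $\cO$-torsor $\cE$ is a map $\nabla\colon\cE\to\Omega^1$ with $\nabla(e+h)=\nabla e+dh$. A class $\xi$ as in Corollary \ref{cor_integral} is given by an $\cO$-torsor on $P$ with a logarithmic connection, together with a horizontal section of its pullback to $\Spec O_{\Kb}$ for each point of $S$. In the same way, torsors on $X$ with an integrable connection and sections over $S$ give classes in $H^1_\dr(X,S)$. The trivial torsor with connection $h\mapsto dh-\omega$ and sections $\beta\colon S\to\Kb$ has class
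\begin{equation}\label{eq_class}
[\omega]-\delta\beta .
\end{equation}
To check the sign, note that this class must vanish when $\omega=dh$ and $\beta=h|_S$.

\section{The comparison theorem for 1-motives}\label{sect_main}
We now prove the main theorem in the following precise form. The realizations of a $1$-motive are recalled in the Appendix.

\begin{theorem}\label{thm_main}
\leavevmode
\begin{enumerate}[(1)]
\item For every $1$-motive $M=[u\colon Y\to G]$ over $K$ there is a canonical filtered $G_K$-equivariant isomorphism
\[
\rho_M\colon H_\dr(M)\otimes_KB_\dr\xrightarrow{\sim}H_\et(M)\otimes_{\Z_p}B_\dr .
\]
It is Beilinson's isomorphism for $H^1(G,S)$, where $S$ consists of $0$ and any basis of $Y(\Kb)$, mapped to $G$ by $u$.
\item The realizations $H_\dr$ and $H_\et\otimes\Q$ extend from morphisms of complexes to all morphisms $f\colon M^\rig\to N^\rig$ in $D^b_\fppf(\Spa(K,O_K),\Q)$, compatibly with composition, and
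\[
\rho_M\circ f^*=f^*\circ\rho_N .
\]
In particular, $\rho_M$ respects the weight filtration.
\end{enumerate}
\end{theorem}

\subsection{Primitives on rigid analytic spaces}
\begin{defn}\label{def_primitive}
Let $W$ be an affinoid over $K$ and let $\eta$ be an analytic $1$-form on $W$. Write
\[
p^r\eta=\sum_i g_i\,dh_i
\]
with $r\ge0$ and finitely many power-bounded $g_i,h_i\in\cO(W)$. For each $w\in W(\Kb)$, use Theorem \ref{thm_fon} to choose $a(w)\in O_{\Kb}$ with
\[
d\,a(w)=\sum_i g_i(w)\,d\bigl(h_i(w)\bigr)\quad\text{in }\Omega .
\]
We call the function $\Phi=p^{-r}a\colon W(\Kb)\to\Kb$ a \emph{primitive} of $\eta$.
\end{defn}

No regularity of $\Phi$ is required. The pullback of a primitive along a map of affinoids is a primitive of the pullback of $\eta$.

\begin{lemma}\label{lem_primitive}
The difference of two primitives of $\eta$ is bounded in $B_2$.
\end{lemma}

\begin{proof}
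Replacing $(r,g_i,a)$ by $(r+1,pg_i,pa)$ does not change $\Phi$. So we may assume that both primitives are defined with the same $r$, and we may increase $r$. Choose a surjection $K\langle z_1,\dots,z_m\rangle\to\cO(W)$ such that all the functions $g_i,h_i$ of both expressions are images of variables. Let $R$ be the image of $O_K\langle z_1,\dots,z_m\rangle$, and let $\widehat\Omega_R$ be the $p$-adic completion of $\Omega^1_{R/O_K}$. Then $\widehat\Omega_R[1/p]=\Omega^1(W)$, so after increasing $r$ the two expressions for $p^r\eta$ agree in $\widehat\Omega_R$.

A point $w$ maps $R$ to $O_L$ for some finite extension $L/K$. Since $\Omega^1_{O_L/O_K}$ is killed by a power of $p$, it induces a map $\widehat\Omega_R\to\Omega$. Hence the two choices of $a(w)$ have the same differential, and the two primitives differ by a function with values in $p^{-r}\ker d$.
\end{proof}

The next proposition is the heart of the proof.

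\begin{prop}\label{prop_estimate}
Let $X$ be a smooth geometrically connected $K$-variety, let $o\in X(\Kb)$, and let $\omega$ be a closed $1$-form on $X$. Let $\psi\colon W\to X^\rig$ be a morphism from an affinoid, and let $\Phi$ be a primitive of $\psi^*\omega$. Then
\[
\int_\gamma\omega-\Phi(w)
\]
stays bounded in $B_2$ as $w$ runs through $W(\Kb)$ and $\gamma$ through the paths from $o$ to $\psi(w)$.
\end{prop}

\begin{proof}
We are free to multiply $\omega$ and $\Phi$ by a power of $p$.

\textbf{Step 1: Clearing denominators.} Choose a smooth compactification $\overline X$ of $X$ whose boundary $D=\bigcup D_i$ has strict normal crossings. Let $P$ be any proper flat $O_K$-model of $\overline X$. After blowing up the closures of the $D_i$, we may assume that each $D_i$ extends to an effective Cartier divisor on $P$. Cover $P$ by finitely many affine opens $U_j$ on which these divisors have equations $z_i$. Let $\Omega^1_P(\log D)$ be the coherent sheaf obtained from $\Omega^1_{P/O_K}$ by locally adjoining symbols $d\log z_i$ with $z_i\,d\log z_i=dz_i$. Its generic fiber is $\Omega^1_{\overline X}(\log D)$, and it maps to the logarithmic differentials of the arithmetic pair $(X_{\Kb},P_{O_{\Kb}})$.

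The logarithmic de Rham complex of $\overline X$ computes $H^1_\dr(X)$ \cite[\S\S3.1--3.2]{Del71}. So $\omega$ is cohomologous to a logarithmic \v{C}ech cocycle for the affine cover $(U_{j,K})_j$. This means that there are $f_j\in\cO(U_j\cap X)$ such that
\[
\omega_j=\omega-df_j
\]
has logarithmic poles on $U_{j,K}$, and $f_j-f_k$ is regular on $U_{j,K}\cap U_{k,K}$. After multiplying by a power of $p$, we may assume that $f_j-f_k\in\cO(U_j\cap U_k)$ and that the $\omega_j$ lift to sections of $\Omega^1_P(\log D)$ over $U_j$. After multiplying once more, the lifts satisfy
\[
\omega_k-\omega_j=d(f_j-f_k).
\]
The torsors $f_j+\cO_{U_j}$ therefore glue to an $\cO$-torsor $\cE$ on $P$, with the logarithmic connection $\nabla(f_j+h)=dh-\omega_j$. Over $X$ this is the trivial torsor with connection $h\mapsto dh-\omega$.

\textbf{Step 2: A congruence.} A point $x\in X(\Kb)$ extends to an $O_{\Kb}$-point of $P$. For any $j$ such that this point lies in $U_j$, the horizontal sections of $x^*\cE$ are the elements
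\begin{equation}\label{eq_beta}
\beta(x)=f_j(x)+a\in\Kb,\qquad\text{with } a\in O_{\Kb}\text{ and } da=x^*\omega_j .
\end{equation}
They exist because $d$ is surjective. Choose one for every $x$.

Let $S=\{o,x\}$. The torsor $(\cE,\nabla)$ and the sections $\beta(o),\beta(x)$ define a class $\xi$ as in Corollary \ref{cor_integral}. On the generic fiber the connection is integrable, and by \eqref{eq_class} its class in $H^1_\dr(X,S)$ is $[\omega]-\delta(\beta|_S)$. Hence, for every path $\gamma$ from $o$ to $x$,
\begin{equation}\label{eq_congruence}
\int_\gamma\omega\equiv\beta(x)-\beta(o)\pmod{\Lambda}\qquad\text{in }B_2 .
\end{equation}

\textbf{Step 3: Passing to the affinoid.} By \eqref{eq_congruence} and Lemma \ref{lem_primitive}, it suffices to show that $\beta\circ\psi$ is a primitive of $\psi^*\omega$ on each member of a finite affinoid cover of $W$. Since $P$ is proper, the generic fibers of the formal completions of the $U_j$ form an admissible cover of $\overline X{}^\rig$. We may thus assume that $\psi$ factors through one of them.

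Functions on $U_j$ then become power-bounded on $W$. Since $\psi$ takes values in $X^\rig$, the functions $f_j$ and $1/z_i$ are also defined on $W$. Choose $r$ such that $p^rf_j$ and all the $p^r/z_i$ are power-bounded there. Write $\omega_j=\sum_l g_l\,dh_l+\sum_i c_i\,d\log z_i$ with $g_l,h_l,c_i\in\cO(U_j)$. Then
\[
p^r\psi^*\omega=d(p^rf_j)+\sum_l p^rg_l\,dh_l+\sum_i c_i\,\frac{p^r}{z_i}\,dz_i
\]
is an expression as in Definition \ref{def_primitive}. At a point $w$ with image $x$, its value in $\Omega$ is $d(p^rf_j(x))+p^rx^*\omega_j$. By \eqref{eq_beta}, this is the differential of $p^r\beta(x)\in O_{\Kb}$, as required.
\end{proof}

\subsection{Periods of invariant differentials}
Let $H$ be a connected commutative algebraic group over $K$. It is an extension
\[
0\to V\times T\to H\to A\to0,
\]
where $V$ is a vector group, $T$ a torus and $A$ an abelian variety. For $\omega\in\Inv(H)$, let $\ell_\omega$ be the linear form on $V$ with $\omega|_V=d\ell_\omega$. Put
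\[
\widetilde H=\{(x_n)_{n\ge0}\mid x_n\in H(\Kb),\ px_{n+1}=x_n\}.
\]
This group is uniquely $p$-divisible: if $\gamma=(x_n)_n$, then $\gamma/p^n=(x_n,x_{n+1},\dots)$.

\begin{construction}\label{constr_path}
We attach to $\gamma=(x_n)_n\in\widetilde H$ a path from $0$ to $x_0$. Choose paths $\sigma_n$ from $0$ to $x_n$. Since $[p^n]_*$ is multiplication by $p^n$ on $H_1(H)$, the paths $[p^n]_*\sigma_n$ converge $p$-adically, and the limit does not depend on the choices. We denote it again by $\gamma$.

The construction commutes with algebraic homomorphisms and with $G_K$. On the subgroup $T_pH=\{x_0=0\}$ it is the usual isomorphism $T_pH\cong H_1(H)$. Adding $\tau=(\tau_n)_n\in T_pH$ to $\gamma$ adds the loop $\tau$ to the path, because $[p^n]$ is invariant under translation by $\tau_n$.
\end{construction}

For $\omega\in\Inv(H)$, the map $\gamma\mapsto\int_\gamma\omega$ is additive on $\widetilde H$. Indeed, if $m$ is the group law, we apply \eqref{eq_rules} to the path $(\gamma,\gamma')$ in $H\times H$ and to the identity $m^*\omega=\pr_1^*\omega+\pr_2^*\omega$.

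For a $K$-variety $X$, we call a subset of $X(\Kb)$ \emph{bounded} if it lies in the image of $W(\Kb)$ for some morphism $W\to X^\rig$ from an affinoid. Products and images of bounded sets are bounded. A bounded set that lies in a closed subvariety is bounded in that subvariety. If $X$ is affine, a set is bounded exactly when each regular function has bounded absolute value on it.

\begin{lemma}\label{lem_bounded}
For every $(x_n)_n\in\widetilde H$ there are $v_n\in V(\Kb)$ such that the sequence $(x_n-v_n)_n$ is bounded.
\end{lemma}

\begin{proof}
Over a finite extension $K'$ that splits $T$, the torsor $H\to A$ has sections on the members of a Zariski cover. Since $A$ is proper, this cover is refined by a finite affinoid cover of $A_{K'}^\rig$. So there is a bounded subset of $H(\Kb)$ that maps onto $A(\Kb)$. Write $x_n=b_n+t_n+v_n$ with $b_n$ in this subset, $t_n\in T(\Kb)$ and $v_n\in V(\Kb)$. It remains to show that $(t_n)_n$ is bounded.

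The sequence
\[
(pt_{n+1}-t_n)+(pv_{n+1}-v_n)=b_n-pb_{n+1}
\]
is bounded in $H$, hence in $V\times T$. Thus $(pt_{n+1}-t_n)_n$ is bounded in $T$. Let $\chi$ be a character of $T_{\Kb}$ and let $\nu_n\in\Q$ be the valuation of $\chi(t_n)$. Then $|p\nu_{n+1}-\nu_n|\le c$ for some real constant $c$, and induction gives $|\nu_n|\le\max(|\nu_0|,c)$. Since the characters span $\cO(T_{\Kb})$, the sequence $(t_n)_n$ is bounded.
\end{proof}

\begin{theorem}\label{thm_formula}
Let $\omega\in\Inv(H)$ and $\gamma=(x_n)_n\in\widetilde H$. Write
\[
x_n=\psi(w_n)+v_n,
\]
where $\psi\colon W\to H^\rig$ is a morphism from an affinoid, $w_n\in W(\Kb)$ and $v_n\in V(\Kb)$; this is possible by Lemma \ref{lem_bounded}. Then, for any primitive $\Phi$ of $\psi^*\omega$,
\begin{equation}\label{eq_formula}
\int_\gamma\omega=\lim_{n\to\infty}p^n\bigl(\Phi(w_n)+\ell_\omega(v_n)\bigr)\qquad\text{in }B_2 .
\end{equation}
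\end{theorem}

\begin{proof}
Let $\tilde v_n=(v_n/p^k)_{k\ge0}\in\widetilde V$. By \eqref{eq_rules}, the integral of $\omega$ along $\tilde v_n$ is $\ell_\omega(v_n)$. The element $\gamma_n=\gamma/p^n-\tilde v_n$ of $\widetilde H$ defines a path from $0$ to $\psi(w_n)$. By additivity,
\[
\int_\gamma\omega-p^n\bigl(\Phi(w_n)+\ell_\omega(v_n)\bigr)=p^n\Bigl(\int_{\gamma_n}\omega-\Phi(w_n)\Bigr).
\]
The right-hand side tends to zero in $B_2$ by Proposition \ref{prop_estimate}.
\end{proof}

\subsection{Construction of the comparison isomorphism}
Let $M=[u\colon Y\to G]$ be a $1$-motive with universal vectorial extension $[u^\natural\colon Y\to G^\natural]$, so that $H_\dr(M)=\Inv(G^\natural)$.

\begin{construction}\label{constr_rho}
In analogy with Deligne's Betti realization \cite[10.1.3]{Del74}, put
\[
\Pi(M)=\{(y,\gamma)\mid y\in Y(\Kb),\ \gamma=(x_n)_n\in\widetilde{G^\natural},\ x_0=u^\natural(y)\}.
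\]
This is an extension of $Y(\Kb)$ by $T_pG^\natural=T_pG$. Let $\bar x_n$ be the image of $x_n$ in $G$. By the five lemma, $(y,\gamma)\mapsto(y,\bar x_n)$ induces an isomorphism $\Pi(M)/p^n\cong M[p^n](\Kb)$. So $T_pM$ is the $p$-adic completion of $\Pi(M)$. If we lift a basis $y_1,\dots,y_k$ of $Y(\Kb)$ to elements $(y_i,\gamma_i)$, then
\begin{equation}\label{eq_basis}
\Pi(M)=T_pG\oplus\bigoplus_i\Z\,(y_i,\gamma_i),\qquad
T_pM=T_pG\oplus\bigoplus_i\Z_p\,(y_i,\gamma_i).
\end{equation}

For $\omega\in H_\dr(M)$, the map $(y,\gamma)\mapsto\int_\gamma\omega$ is additive and $G_K$-equivariant on $\Pi(M)$, and $\Z_p$-linear on $T_pG$. It therefore extends uniquely to an element
\[
\rho_M(\omega)\in\Hom_{\Z_p[G_K]}(T_pM,B_\dr^+).
\]
We also write $\rho_M$ for the $B_\dr$-linear extension of $\omega\mapsto\rho_M(\omega)$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
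The map $\rho_M$ is canonical and $G_K$-equivariant by construction. For the other assertions we work over $\Kb$. Map $S=\{0,y_1,\dots,y_k\}$ to $G^\natural$ by $u^\natural$. Since $G^\natural\to G$ is a torsor under a vector group, the pairs $(G^\natural,S)$ and $(G,S)$ have the same \'etale and de Rham cohomology, compatibly with $\rho$.

On the \'etale side, $H_1(G^\natural,S)$ is the direct sum of $T_pG$ and the free $\Z_p$-module on the paths $\gamma_i$. So \eqref{eq_basis} identifies it with $T_pM$. By Construction \ref{constr_path}, this identification does not depend on the choice of the $\gamma_i$.

On the de Rham side, consider the map $\omega\mapsto[\omega]$ from $H_\dr(M)_{\Kb}$ to the middle term of
\[
0\to\Kb^S/\Kb\xrightarrow{\delta}H^1_\dr(G^\natural,S)\to H^1_\dr(G^\natural)\to0 .
\]
By \eqref{eq_split}, the space $H_\dr(M)_{\Kb}$ is the direct sum of $\Inv(E(G))_{\Kb}$ and the space of forms $d\ell$ with $\ell\in\Hom(Y(\Kb),\Kb)$. The first summand maps isomorphically onto the right-hand term. The second maps isomorphically onto the left-hand term, because $[d\ell]=\delta(\ell|_S)$. Hence $H_\dr(M)_{\Kb}\cong H^1_\dr(G,S)$.

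This isomorphism identifies the Hodge filtrations. On both sides $F^0$ is everything and $F^2$ is zero. Moreover, $F^1H^1_\dr(G,S)$ consists of the classes of the global logarithmic $1$-forms on a normal crossing compactification of $G$. These are exactly the invariant forms on $G$, as one sees by compactifying the toric part to a product of projective lines.

By the definition of the integral, these two identifications turn $\rho_M$ into Beilinson's map for $H^1(G,S)$. It is a filtered isomorphism by Theorem \ref{thm_bei}(a).
\end{proof}

The following standard consequence allows us to work modulo $F^2$; compare \cite[Lemma 3.1]{MS} and the computation for the Tate curve in \cite[\S3.3]{Sef}.

\begin{cor}\label{cor_unique}
A $\Z_p[G_K]$-linear map $T_pM\to B_\dr^+$ is determined by its reduction modulo $F^2$. In particular, $\rho_M(\omega)$ is the only such map that satisfies \eqref{eq_formula} on $\Pi(M)$.
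\end{cor}

\begin{proof}
Take $G_K$-invariants of $F^2$ on both sides of $\rho_M$. Since $B_\dr^{G_K}=K$, we obtain
\[
\Hom_{\Z_p[G_K]}(T_pM,F^2B_\dr)=F^2H_\dr(M)=0 .\qedhere
\]
\end{proof}

\subsection{Functoriality for rigid morphisms}
\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
\textbf{Step 1: Morphisms of complexes.} Let $f\colon M^\rig\to N^\rig$ be a morphism of complexes. By Lemma \ref{lem_lift}, it lifts to an analytic morphism $f^\natural$ of the universal extensions, which is linear on their vector subgroups. The realizations of $f$ are
\[
\omega\mapsto f^{\natural*}\omega\quad\text{on }H_\dr(N),\qquad
(y,\gamma)\mapsto(f(y),f^\natural\gamma)\quad\text{on }\Pi(M),
\]
where $f^\natural$ is applied to the sequence $\gamma=(x_n)_n$ term by term.

Write $x_n=\psi(w_n)+v_n$ as in Theorem \ref{thm_formula}. Then
\[
f^\natural(x_n)=(f^\natural\circ\psi)(w_n)+f^\natural(v_n)
\]
is a decomposition of the same kind for $f^\natural\gamma$. A primitive of $\psi^*(f^{\natural*}\omega)$ is a primitive of $(f^\natural\circ\psi)^*\omega$, and $\ell_\omega(f^\natural(v_n))=\ell_{f^{\natural*}\omega}(v_n)$. So \eqref{eq_formula} expresses
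\[
\int_{f^\natural\gamma}\omega\qquad\text{and}\qquad\int_\gamma f^{\natural*}\omega
\]
as the limit of one and the same sequence in $B_2$. Since $\Pi(M)$ generates $T_pM$ over $\Z_p$, the $G_K$-equivariant maps $f^*\rho_N(\omega)$ and $\rho_M(f^*\omega)$ agree modulo $F^2$. They are equal by Corollary \ref{cor_unique}.

\textbf{Step 2: Morphisms in the derived category.} By Theorem \ref{thm_ray} and Lemma \ref{lem_rational}, an arbitrary $f$ can be written as $\frac1m\,g\circ s^{-1}$, where $m\ge1$ and
\[
M^\rig\xleftarrow{\ s\ }M'^\rig\xrightarrow{\ g\ }N^\rig
\]
are morphisms of complexes, with $s$ a quasi-isomorphism. The realization $H_\et\otimes\Q$ is already a functor for morphisms in the derived category, as recalled in the Appendix. In particular, $s^*$ is invertible on it. By Step 1 and part (1), the map $s^*$ is then a filtered isomorphism on $H_\dr$.

On $H_\dr$ we must therefore set $f^*=\frac1m(s^*)^{-1}g^*$. Applying Step 1 to $s$ and $g$ gives $\rho_M\circ f^*=f^*\circ\rho_N$. Since $\rho_M$ is injective, this identity also shows that $f^*$ is independent of $(m,s,g)$ and compatible with composition. Finally, the weight filtration is given by sub-$1$-motives of $M$, so it is respected by $\rho_M$.
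\end{proof}

\begin{remark}
Formula \eqref{eq_formula} is the reduction modulo $F^2$ of the formula of \cite[\S3.3]{Sef}. There one chooses integral lifts $\hat x_n$ of $\bar x_n$ with $\hat x_0=x_0$, and the period is represented modulo $p^n$ by a cocycle $(\hat x_n^*\omega,-s_n)$. If $v_n=x_n-\hat x_n$, then $-s_n=p^n\ell_\omega(v_n)$. If moreover $da_n=\hat x_n^*\omega$, then this cocycle is cohomologous in $[O_{\Kb}\to\Omega]\otimes^L\Z/p^n$ to $\bigl(0,\,p^n(a_n+\ell_\omega(v_n))\bigr)$.
\end{remark}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\setcounter{theorem}{0}
\section{$1$-motives and their rigid morphisms}
A \emph{$1$-motive} over $K$ is a complex $M=[u\colon Y\to G]$. Here $Y$ is \'etale locally a free abelian group of finite rank, and $G$ is an extension of an abelian variety $A$ by a torus $T$. We regard $M^\rig$ as a complex of fppf sheaves on rigid spaces over $K$. We abbreviate $D(R)=D^b_\fppf(\Spa(K,O_K),R)$ for $R=\Z,\Q$.

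\subsection{The realizations}
The following facts are in \cite[\S10.1]{Del74}. The Tate module $T_pM$ is the limit of the groups
\[
M[p^n](\Kb)=\{(y,x)\in Y(\Kb)\times G(\Kb)\mid u(y)=p^nx\}\big/\{(p^ny,u(y))\mid y\in Y(\Kb)\},
\]
and $H_\et(M)=\Hom(T_pM,\Z_p)$. The sheaf $M[p^n]$ is the only cohomology sheaf of $M^\rig\otimes^L\Z/p^n$, so $H_\et$ is functorial for morphisms in $D(\Z)$.

The $1$-motive $M$ has a universal vectorial extension $M^\natural=[u^\natural\colon Y\to G^\natural]$. Its de Rham realization is $H_\dr(M)=\Inv(G^\natural)$, with Hodge filtration
\[
F^0=\Inv(G^\natural)\supset F^1=\Inv(G)\supset F^2=0 .
\]
If $E(G)$ is the universal vectorial extension of $G$, there are isomorphisms
\begin{equation}\label{eq_split}
G^\natural\cong E(G)\times(Y\otimes\G_a),\qquad
\Inv(E(G))\xrightarrow{\sim}H^1_\dr(E(G))=H^1_\dr(G).
\end{equation}
Under the first, which is not canonical, the second component of $u^\natural$ is $y\mapsto y\otimes1$.

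\subsection{Rigid morphisms}
The next lemma defines the de Rham realization of an analytic morphism of complexes. It is also used in \cite[\S3.3]{Sef}, and we include a proof.

\begin{lemma}\label{lem_lift}
A morphism of complexes $f\colon M^\rig\to N^\rig$ lifts uniquely to a morphism of complexes $f^\natural\colon(M^\natural)^\rig\to(N^\natural)^\rig$. The lift is linear on the vector subgroups.
\end{lemma}

\begin{proof}
We first show that $\Hom(T^\rig,\G_a^\rig)$ and $\Ext^1(T^\rig,\G_a^\rig)$ vanish. The constant term of the Laurent expansion is a translation-invariant linear form $\mu\colon\cO(T^\rig)\to K$ with $\mu(1)=1$; it is defined over a splitting field and descends to $K$. If $h(st)=h(s)+h(t)$, then applying $\mu$ in the variable $t$ gives $h=0$. Since $H^1(T^\rig,\cO)=0$ by Kiehl's Theorem B \cite{Kie}, an extension of $T^\rig$ by $\G_a^\rig$ is given by an analytic function $c$ with
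\[
c(s,t)+c(st,w)=c(t,w)+c(s,tw).
\]
Applying $\mu$ in the variable $w$ shows that $c$ is a coboundary.

Analytic functions on $A$ and on $A\times A$ are constant. Hence $\Hom(A^\rig,\G_a^\rig)=0$, and $\Ext^1(A^\rig,\G_a^\rig)$ injects into $H^1(A^\rig,\cO)$. The latter group equals $\Ext^1(A,\G_a)$ by GAGA and \cite[Chapter VII, Theorem 7]{Ser}. The long exact sequence for $0\to T\to G\to A\to0$ now gives
\[
\Hom(G^\rig,\G_a^\rig)=0,\qquad\Ext^1(G^\rig,\G_a^\rig)=\Ext^1(G,\G_a).
\]
Analytic homomorphisms between vector groups are linear, and analytic maps out of $Y$ are algebraic. So analytification is an equivalence between the vectorial extensions of $M$ and those of $M^\rig$, and $(M^\natural)^\rig$ is universal. We conclude by applying this to the pullback of $(N^\natural)^\rig$ along $f$.
\end{proof}

\begin{theorem}[Raynaud {\cite[Th\'eor\`eme 4.2.2, Proposition 4.2.4]{Ray}}]\label{thm_ray}
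For every $1$-motive $M$ there are a $1$-motive $M'$ and a quasi-isomorphism of complexes $s\colon M'^\rig\to M^\rig$ with the following property. For every $1$-motive $N$, each morphism $M'^\rig\to N^\rig$ in $D(\Z)$ comes from a morphism of complexes.
\end{theorem}

Rational coefficients can mean either tensoring the morphisms of $D(\Z)$ with $\Q$, or working with sheaves of $\Q$-vector spaces. The last lemma shows that the two meanings agree for $1$-motives. In particular, $H_\et\otimes\Q$ is functorial for morphisms in $D(\Q)$.

\begin{lemma}\label{lem_rational}
For $1$-motives $M$ and $N$,
\[
\Hom_{D(\Z)}(M^\rig,N^\rig)\otimes\Q=\Hom_{D(\Q)}(M^\rig\otimes\Q,N^\rig\otimes\Q).
\]
\end{lemma}

\begin{proof}
The right-hand side is $\Hom_{D(\Z)}(M^\rig,N^\rig\otimes\Q)$, and $-\otimes\Q$ is a filtered colimit. By d\'evissage, it suffices to show that all the functors $\Ext^i(\mathcal F,-)$ commute with filtered colimits of sheaves for $\mathcal F=Y$, $A^\rig$ and $T^\rig$. The cohomology of a quasi-compact separated rigid space has this property \cite[Expos\'e VI, \S5]{SGA4}.

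For $Y$, we use $\Ext^i(Y,-)=H^i(\Spa(K,O_K),Y^\vee\otimes-)$. For $A^\rig$, we use the Breen--Deligne resolution, whose terms are finite sums of sheaves $\Z[(A^\rig)^r]$ \cite[Theorem 4.5]{Sch}. For $T^\rig$, let $X_*$ be the cocharacter lattice and let $E$ be the Tate curve with $E^\rig=\G_m^\rig/p^\Z$. The exact sequence
\[
0\to X_*\to T^\rig\to(X_*\otimes E)^\rig\to0
\]
reduces this case to the previous two.
\end{proof}

\end{document}
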